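\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ran}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}

\title{Why are minimizers of the Onsager--Machlup functional\\ strong posterior modes? An elementary proof}
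\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kretschmann's theorem that a Bayesian posterior with a Gaussian prior on a separable Hilbert space has strong modes, and that these are exactly the minimizers of its Onsager--Machlup functional. The squared distance of a Gaussian vector from a fixed point is distributed as its squared norm plus an independent nonnegative variable, which is a series of compound Poisson terms. This gives a two-sided bound on the prior probability of every ball, from which we compute the limit in the definition of a mode directly. The argument needs no maximizing families, no weak convergence and no previously known inequality for Gaussian measures. It also shows that the limit is approached at a rate linear in the radius.
\end{abstract}

\section{Introduction}

A maximum a posteriori (MAP) estimate is meant to be a most likely point under a posterior distribution. On an infinite-dimensional space, there are two ways to make this precise. A \emph{strong mode} is a point around which small balls carry asymptotically the largest possible mass. A minimizer of the \emph{Onsager--Machlup functional} solves a regularized optimization problem, and it is what one computes in practice. The difficulty in identifying the two notions is one of uniformity. The functional compares balls around two fixed points, whereas a strong mode has to compete with centers that move as the radius shrinks.

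For Gaussian priors, the identification was first stated by Dashti, Law, Stuart, and Voss \cite{DLSV}. Their strategy is to follow the centers of the heaviest balls and to show that they accumulate at a point of the Cameron--Martin space. In Hilbert spaces, the argument was completed by Kretschmann \cite{Kre19} and by Klebanov and Wacker \cite{KW}, who also simplified it and treated diagonal priors on $\ell^p$. Kretschmann \cite{Kre23} then proved the theorem that concerns us here. It allows negative log-likelihoods that are unbounded below, such as those arising from infinite-dimensional Gaussian or Laplacian noise.

The simplest proof we know of is due to Lambley \cite{Lam}, and it covers all separable Banach spaces and continuous potentials. It rests on the inequality
\begin{equation}\label{eq:lambley}
  \frac{\mu_0(B_\epsilon(x))}{\mu_0(B_\epsilon(0))}
  \le \exp\Bigl(-\min_{\norm{h-x}\le\epsilon}\tfrac12\norm{h}_\Sigma^2\Bigr),
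\end{equation}
where $\mu_0$ is the prior and $\norm{\cdot}_\Sigma$ its Cameron--Martin norm; see \cite[Prop.~3.1]{Lam} and its source \cite[Prop.~11.19]{GvdV}, as well as \cite{KLL}. Lambley's proof still follows almost optimal centers to a limit point, and it draws on the theory of weak modes \cite{HB,AKLS}. Later work classifies the possible notions of a mode \cite{KLS} and treats angular central Gaussian priors \cite{LST}.

Our tools are classical. The noncentral $\chi^2$ distribution is a Poisson mixture of central ones \cite[Ch.~29]{JKB}, and the compound Poisson variables we use are, up to scaling, Siegel's noncentral $\chi^2$ variables with zero degrees of freedom \cite{Sie}. Laplace transforms are a standard means of studying shifted balls in Hilbert spaces \cite{LL,Roz}. The quadratic forms that appear in our bounds are Moreau envelopes \cite{Mor}. We have not found these tools applied to posterior modes in the way described below.

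\subsection{Contributions}

We prove the main theorem of \cite{Kre23} under its original assumptions, using two short lemmas. The first is derived from a one-dimensional Gaussian integral and Markov's inequality. The second is deterministic. Together they give a single limit formula, which contains the existence of strong modes, their variational characterization, the form of the Onsager--Machlup functional, and the equivalence of weak and strong modes.

The same estimates yield a linear rate in the definition of a mode, and this order cannot be improved. A small change in the second lemma covers continuous potentials, so the simplification does not come from assuming more about the likelihood than \cite{Lam} does. It does use the Hilbert space structure, and we do not reprove the Banach space theorem of \cite{Lam}.

\subsection{Organization of this paper}

Section~\ref{sec:char} contains the definitions, the theorem and its complete proof. Section~\ref{sec:further} states the rate and the extension to continuous potentials. The appendices prove these supplements and the corollary on weak modes. The main theorem does not depend on them.

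\section{Variational characterization of posterior modes}\label{sec:char}

Throughout, $X$ is a real separable Hilbert space with norm $\norm{\cdot}$, and $B_\epsilon(x)$ is the open ball of radius $\epsilon$ around $x$.

\subsection{Modes and the Onsager--Machlup functional}

Let $\mu$ be a Borel probability measure on $X$. We use the same definitions as \cite{Kre23}.

\begin{definition}
A point $\hat x\in X$ is a \emph{(strong) mode} of $\mu$ if
\[
  \lim_{\epsilon\to0}\frac{\mu(B_\epsilon(\hat x))}{\sup_{z\in X}\mu(B_\epsilon(z))}=1 .
\]
It is a \emph{weak mode} if $\hat x\in\supp\mu$ and $\limsup_{\epsilon\to0}\mu(B_\epsilon(x))/\mu(B_\epsilon(\hat x))\le1$ for every $x\in X$.
\end{definition}

\begin{definition}\label{def:om}
Call $h\in X$ an \emph{admissible shift} if $\mu(\cdot-h)$ is equivalent to $\mu$, and suppose that the set $E$ of admissible shifts lies in $\supp\mu$. A function $I\colon E\to\R$ is an \emph{Onsager--Machlup functional} of $\mu$ if
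\[
  \lim_{\epsilon\to0}\frac{\mu(B_\epsilon(h_1))}{\mu(B_\epsilon(h_2))}=e^{I(h_2)-I(h_1)}
  \quad\text{for all } h_1,h_2\in E .
\]
\end{definition}

Two such functionals differ by a constant, so they have the same minimizers.

\subsection{Bayesian set-up}

\begin{assumption}\label{ass:post}
The prior $\mu_0$ is a centered Gaussian measure on $X$ with injective covariance operator $\Sigma$. The posterior is the probability measure $\mu^y=Z^{-1}e^{-\Phi}\mu_0$, where $\Phi\colon X\to\R$ is measurable and $Z>0$.
\end{assumption}

\begin{assumption}\label{ass:phi}
The potential $\Phi$ has the following two properties.
\begin{enumerate}
  \item For every $r>0$, it is Lipschitz continuous on $B_r(0)$ with some constant $L(r)$.
  \item There is $\underline L\ge0$ such that $\Phi(x)\ge\Phi(0)-\underline L\norm{x}$ for all $x\in X$.
\end{enumerate}
\end{assumption}

The operator $\Sigma$ is positive and of trace class. Fix an orthonormal basis of eigenvectors with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$, and write $x_k$ for the coordinates of $x\in X$. If $\xi\sim\mu_0$, then the $\xi_k$ are independent and $\xi_k\sim\mathcal N(0,\lambda_k)$. We define
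\begin{equation}\label{eq:J}
  J_\epsilon(x):=\frac12\sum_k\frac{x_k^2}{\lambda_k+\epsilon}\quad(\epsilon\ge0),
  \qquad I:=\Phi+J_0 .
\end{equation}
Thus $J_0(x)=\frac12\norm{x}_\Sigma^2=\frac12\norm{\Sigma^{-1/2}x}^2$ on the range $E:=\ran(\Sigma^{1/2})$, and $J_0=I=\infty$ outside $E$. We set $e^{-\infty}:=0$.

The forms $J_\epsilon$ are continuous for $\epsilon>0$, and they increase pointwise to $J_0$ as $\epsilon\downarrow0$. Hence $J_0$ is lower semicontinuous. Its sublevel sets $\{J_0\le c\}$ are compact, since they are closed and are images of bounded sets under the compact operator $\Sigma^{1/2}$.

The admissible shifts of $\mu_0$ are exactly the elements of $E$ \cite[Thm.~2.8]{DaP}, and the same is true for the equivalent measure $\mu^y$. This textbook fact serves only to identify $E$ with the domain in Definition~\ref{def:om}. It enters none of the estimates.

\subsection{Main result}

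\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:post} and \ref{ass:phi} hold. Then the restriction of $I$ to $E$ is an Onsager--Machlup functional of $\mu^y$, it attains its minimum $m\in\R$, and
\begin{equation}\label{eq:main}
  \lim_{\epsilon\to0}\frac{\mu^y(B_\epsilon(x))}{\sup_{z\in X}\mu^y(B_\epsilon(z))}=e^{m-I(x)}
  \quad\text{for all } x\in X .
\end{equation}
In particular,
\begin{enumerate}
  \item $\mu^y$ has a mode, and
  \item the modes of $\mu^y$ are exactly the minimizers of its Onsager--Machlup functional.
\end{enumerate}
\end{theorem}

Statements (i) and (ii) form the main theorem of \cite{Kre23}. We also recover its corollary.

\begin{corollary}\label{cor:weak}
Under the same assumptions, the weak and strong modes of $\mu^y$ coincide.
\end{corollary}

\subsection{Proof of the main result}

We bound the prior mass of a ball from below in terms of $J_0$ and from above in terms of $J_\epsilon$ (Lemma~\ref{lem:balls}). We then show that replacing $J_0$ by $J_\epsilon$ lowers the minimum of $I$ by at most $O(\epsilon)$ (Lemma~\ref{lem:min}). Compared with earlier proofs, this removes the following steps.
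\begin{enumerate}[label=(S\arabic*)]
  \item The proofs in \cite{DLSV,Kre19,KW,Kre23,Lam} choose optimal or almost optimal centers, extract convergent subsequences, and show that the limits are modes. We bound the supremum in \eqref{eq:main} directly at each radius. Compactness is needed only to see that $I$ has a minimizer.
  \item The proof in \cite{Kre23} imports four lemmas on Gaussian balls, namely \cite[Lem.~3.6, 3.7]{DLSV} and \cite[Lem.~4.13, 4.14]{Kre19}. The proof in \cite{Lam} uses \eqref{eq:lambley} instead. That inequality requires the Cameron--Martin formula, Anderson's inequality, and an almost-everywhere sign estimate for a measurable linear functional. We use none of these.
  \item Both \cite{Kre23} and \cite{Lam} quote the Onsager--Machlup formula for the prior, and they need a further argument for centers outside $E$. Here both come from letting $\epsilon\to0$ in Lemma~\ref{lem:balls}.
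\end{enumerate}

\begin{lemma}\label{lem:balls}
For all $x\in X$ and $\epsilon>0$, we have $\mu_0(B_\epsilon(0))>0$ and
\begin{equation}\label{eq:balls}
  e^{-J_0(x)}\le\frac{\mu_0(B_\epsilon(x))}{\mu_0(B_\epsilon(0))}\le e^{\epsilon/2-J_\epsilon(x)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\sim\mu_0$. Let $N_k$ be a Poisson variable with mean $x_k^2/(2\lambda_k)$, and let $S_k$ be the sum of $N_k$ exponential variables, each with mean $2\lambda_k$. We take $\xi$ and all the Poisson and exponential variables to be independent. For $t\ge0$,
\begin{equation}\label{eq:laplace}
  \E e^{-tS_k}=\E(1+2t\lambda_k)^{-N_k}=\exp\Bigl(-\frac{tx_k^2}{1+2t\lambda_k}\Bigr),
\end{equation}
and completing the square in a one-dimensional Gaussian integral gives
\[
  \E e^{-t(\xi_k-x_k)^2}
  =\frac{1}{\sqrt{1+2t\lambda_k}}\exp\Bigl(-\frac{tx_k^2}{1+2t\lambda_k}\Bigr)
  =\E e^{-t\xi_k^2}\,\E e^{-tS_k}.
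\]
Laplace transforms determine laws, so $(\xi_k-x_k)^2$ is distributed as $\xi_k^2+S_k$. Summing these independent nonnegative terms, we find that
\[
  \norm{\xi-x}^2\ \text{ is distributed as }\ \norm{\xi}^2+S,\qquad S:=\sum_k S_k .
\]
The event $\norm{\xi}^2+S<\epsilon^2$ occurs if $\norm{\xi}<\epsilon$ and $S=0$, and it implies $\norm{\xi}<\epsilon$ and $S<\epsilon^2$. Since $S$ is independent of $\xi$,
\[
  \Prob[S=0]\,\mu_0(B_\epsilon(0))\le\mu_0(B_\epsilon(x))\le\Prob[S<\epsilon^2]\,\mu_0(B_\epsilon(0)).
\]
Countably many balls of radius $\epsilon$ cover $X$, so the right-hand inequality forces $\mu_0(B_\epsilon(0))>0$. Finally, $\Prob[S=0]=\prod_k\Prob[N_k=0]=e^{-J_0(x)}$, while Markov's inequality and \eqref{eq:laplace} with $t=1/(2\epsilon)$ give
\[
  \Prob[S<\epsilon^2]\le e^{\epsilon/2}\,\E e^{-S/(2\epsilon)}=e^{\epsilon/2-J_\epsilon(x)} . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:min}
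Under Assumption~\ref{ass:phi}, $I$ attains its minimum $m\in\R$, and there is $C\ge0$ such that
\begin{equation}\label{eq:min}
  \Phi(u)+J_\epsilon(x)\ge m-C\epsilon
  \quad\text{for all } x\in X,\ \epsilon\in(0,1],\ u\in B_\epsilon(x).
\end{equation}
\end{lemma}

\begin{proof}
Choose $R>0$ so large that $s^2/(2\lambda_1+2)>\underline L(s+1)$ for all $s\ge R$. Since $J_\epsilon(x)\ge\norm{x}^2/(2\lambda_1+2)$ for $\epsilon\in[0,1]$, Assumption~\ref{ass:phi}~(ii) gives
\begin{equation}\label{eq:far}
  \Phi(u)+J_\epsilon(x)>\Phi(0)=I(0)
  \quad\text{if } \norm{x}\ge R,\ \norm{u-x}\le1,\ \epsilon\in[0,1].
\end{equation}
Taking $u=x$ and $\epsilon=0$, we see that $I(x)\le I(0)$ implies $\norm{x}<R$, and hence $J_0(x)\le\Phi(0)-\Phi(x)\le\underline LR$. The nonempty closed set $\{I\le I(0)\}$ is therefore compact, and the lower semicontinuous function $I$ attains a finite minimum $m\le I(0)$.

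If $\norm{x}\ge R$, then \eqref{eq:min} follows from \eqref{eq:far}. Let $\norm{x}<R$, and define $h\in X$ by $h_k:=\lambda_kx_k/(\lambda_k+\epsilon)$. Then $\norm{h}\le\norm{x}$, and comparing the series term by term shows that
\begin{equation}\label{eq:moreau}
  J_\epsilon(x)=J_0(h)+\frac{d^2}{2\epsilon},\qquad d:=\norm{x-h}.
\end{equation}
Both $u$ and $h$ lie in $B_{R+1}(0)$, and $\norm{u-h}\le\epsilon+d$. With $L:=L(R+1)$, we conclude that
\[
  \Phi(u)+J_\epsilon(x)\ge I(h)-L(\epsilon+d)+\frac{d^2}{2\epsilon}\ge m-\Bigl(L+\frac{L^2}{2}\Bigr)\epsilon . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $p_\epsilon(x):=Z\mu^y(B_\epsilon(x))/\mu_0(B_\epsilon(0))$. By Lemma~\ref{lem:balls},
\begin{equation}\label{eq:sandwich}
  \inf_{u\in B_\epsilon(x)}e^{-\Phi(u)-J_0(x)}\le p_\epsilon(x)\le
  \sup_{u\in B_\epsilon(x)}e^{\epsilon/2-\Phi(u)-J_\epsilon(x)} .
\end{equation}
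Since $\Phi$ is continuous and $J_\epsilon\uparrow J_0$, it follows that
\begin{equation}\label{eq:pointwise}
  \lim_{\epsilon\to0}p_\epsilon(x)=e^{-I(x)}\quad\text{for all } x\in X .
\end{equation}
In particular, $E\subseteq\supp\mu^y$, and $I|_E$ is an Onsager--Machlup functional of $\mu^y$. Let $x^*$ be a minimizer of $I$. By \eqref{eq:sandwich} and Lemma~\ref{lem:min},
\begin{equation}\label{eq:sup}
  p_\epsilon(x^*)\le\sup_{z\in X}p_\epsilon(z)\le e^{-m+(C+1/2)\epsilon}
  \quad\text{for all } \epsilon\in(0,1].
\end{equation}
Both bounds tend to $e^{-m}$, hence so does the supremum. Dividing \eqref{eq:pointwise} by this limit proves \eqref{eq:main}. The right-hand side of \eqref{eq:main} equals $1$ exactly when $I(x)=m$, which gives (i) and (ii).
\end{proof}

\begin{remark}
The inequalities in \eqref{eq:balls} are not new as statements. The lower bound is a well-known consequence of the Cameron--Martin formula; see, e.g., \cite{vdVvZ}. The upper bound is a weaker form of \eqref{eq:lambley}, because $J_\epsilon(x)=\min_h\{J_0(h)+\norm{x-h}^2/(2\epsilon)\}$ is the Moreau envelope of $J_0$. Our contribution is their joint elementary derivation, and the observation that they give \eqref{eq:main} without any study of optimal centers.
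\end{remark}

\section{Rates and continuous potentials}\label{sec:further}

We record two further consequences of the argument. Their proofs are in Appendix~\ref{app:further}.

\subsection{Rate of convergence}

\begin{corollary}\label{cor:rate}
Under Assumptions~\ref{ass:post} and \ref{ass:phi}, there is $C'\ge0$ such that every mode $\hat x$ of $\mu^y$ satisfies
\[
  \mu^y(B_\epsilon(\hat x))\ge e^{-C'\epsilon}\sup_{z\in X}\mu^y(B_\epsilon(z))
  \quad\text{for all } \epsilon\in(0,1].
\]
\end{corollary}

\begin{example}
The linear order is optimal. Take $X=\R$, $\Sigma=1$ and $\Phi(x)=\max\{x,0\}$, so that $0$ is the only mode. The function $e^{-\Phi(x)-x^2/2}$ has integral $2\epsilon-\epsilon^2/2+O(\epsilon^3)$ over $B_\epsilon(0)$, and integral $2\epsilon+O(\epsilon^3)$ over $B_\epsilon(-\epsilon)$. The ratio of the posterior masses of these two balls is $1-\epsilon/4+O(\epsilon^2)$.
\end{example}

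\subsection{Continuous potentials}

In \cite[Thm.~1.1]{Lam}, the potential is continuous, and for every $\eta>0$ the function $\Phi+\eta\norm{\cdot}^2$ is bounded below. In a Hilbert space, our proof covers these hypotheses too.

\begin{proposition}\label{prop:cont}
Theorem~\ref{thm:main} and Corollary~\ref{cor:weak} remain true if Assumption~\ref{ass:phi} is replaced by the following condition: $\Phi$ is continuous, and there are $M\in\R$ and $0\le\eta<1/(2\lambda_1)$ such that $\Phi(x)\ge M-\eta\norm{x}^2$ for all $x\in X$.
\end{proposition}

\section*{Conclusion}

In a Hilbert space, moving the center of a ball adds an independent nonnegative variable $S$ to the squared distance of a Gaussian vector from that center. The Onsager--Machlup functional of the prior is $-\log\Prob[S=0]$, and Markov's inequality for $S$ supplies the uniformity in the center that the definition of a strong mode requires. What remains of the theorem is an estimate for a quadratic penalty. Our derivation of the decomposition relies on the squared norm being a sum over independent coordinates. For general Banach spaces, \cite{Lam} remains the reference.

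\appendix

\section{Proofs of section \ref{sec:char}}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
A strong mode is a weak mode by definition. Conversely, let $\hat x$ be a weak mode and let $x^*$ minimize $I$. By \eqref{eq:pointwise}, the ratio $\mu^y(B_\epsilon(x^*))/\mu^y(B_\epsilon(\hat x))$ tends to $e^{I(\hat x)-m}\in[1,\infty]$. This limit is at most $1$, so $I(\hat x)=m$, and $\hat x$ is a strong mode by Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs of section \ref{sec:further}}\label{app:further}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Take $R$, $L$ and $C$ from the proof of Lemma~\ref{lem:min}. A mode $\hat x$ minimizes $I$, so $\norm{\hat x}<R$ by \eqref{eq:far}. The lower bound in \eqref{eq:sandwich} therefore gives $p_\epsilon(\hat x)\ge e^{-m-L\epsilon}$. Together with \eqref{eq:sup}, this proves the claim with $C'=L+C+1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
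Apart from the continuity of $\Phi$, Assumption~\ref{ass:phi} was used only through Lemma~\ref{lem:min}. It thus suffices to prove that lemma for small $\epsilon$, with $C\epsilon$ replaced by a quantity that tends to zero uniformly in $x$ and $u$.

Choose $\epsilon_0\in(0,1]$ with $\eta<1/(2\lambda_1+2\epsilon_0)$. Suppose that
\begin{equation}\label{eq:low}
  \epsilon\in[0,\epsilon_0],\qquad\norm{u-x}\le\epsilon,\qquad\Phi(u)+J_\epsilon(x)\le\Phi(0).
\end{equation}
Then
\[
  \frac{\norm{x}^2}{2\lambda_1+2\epsilon_0}\le J_\epsilon(x)\le\Phi(0)-M+\eta(\norm{x}+1)^2 .
\]
This bounds $\norm{x}$, and hence $J_\epsilon(x)\le c$ for a constant $c\ge0$ independent of $\epsilon$, $x$ and $u$. The case $\epsilon=0$ shows that $\{I\le I(0)\}$ lies in the compact set $K:=\{J_0\le c\}$. So $I$ attains a finite minimum $m\le\Phi(0)$.

Since $K$ is compact and $\Phi$ is continuous on $X$,
\[
  \omega(\delta):=\sup\bigl\{\lvert\Phi(v)-\Phi(h)\rvert : h\in K,\ v\in X,\ \norm{v-h}\le\delta\bigr\}
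\]
tends to $0$ as $\delta\to0$. Now let $\epsilon\in(0,\epsilon_0]$ and $u\in B_\epsilon(x)$. If \eqref{eq:low} holds, then the point $h$ in \eqref{eq:moreau} lies in $K$ and satisfies $\norm{x-h}\le\sqrt{2c\epsilon}$. Therefore
\[
  \Phi(u)+J_\epsilon(x)\ge\Phi(u)+J_0(h)\ge m-\omega\bigl(\epsilon+\sqrt{2c\epsilon}\bigr).
\]
If \eqref{eq:low} fails, then the left-hand side exceeds $\Phi(0)\ge m$, so the same lower bound holds.
\end{proof}

\end{document}
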